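\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb,fullpage,hyperref}
\newcommand{\BE}{\mathbb{E}}
\newcommand{\BP}{\mathbb{P}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\CT}{\mathcal{T}}
\newcommand{\CW}{\mathcal{W}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\capa}{cap}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}
\title{Cover times of random walk loop soups on general graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the time needed by a random walk loop soup to cover a finite set of vertices. For every transient weighted graph, every killing measure and every finite set, we determine the mean and all upper quantiles of this time up to a universal multiplicative constant. The answer is the threshold of a Hausdorff-type content, in which each piece of the set is charged according to its diameter and to the expected maximum of the Gaussian free field on it. This is a loop soup counterpart of the theorem of Ding, Lee and Peres for random walks. On $\BZ^2$ it shows, at the level of orders of magnitude, how the cover time depends on the geometry of the set and on the killing rate, a question raised by Broman and Camia. We also prove a general variance bound, and show that cover times are stable under bounded changes of the conductances and killing rates.
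\end{abstract}

\section{Introduction}

The study of random coverings began with Dvoretzky's problem \cite{Dvor} about arcs on a circle. Janson \cite{Janson} later found the limit law of the time at which small sets, arriving as a Poisson process, cover a compact set. Analogous results are known for two models with unbounded covering sets, namely random interlacements (Belius \cite{Belius}) and Poisson cylinders (Broman and Mussini \cite{BM}). In each case the last uncovered points are few and far apart, and they are covered almost independently.

The random walk loop soup is a Poisson process of loops in a graph, closely tied to the Gaussian free field \cite{LeJan}. To our knowledge, its cover time has been studied in two cases. Le Jan and Lemaire \cite{LJL} treated the complete graph with killing proportional to its size. Broman and Camia \cite{BC} treated sets $A\subset\BZ^2$ with a killing rate $\kappa$ such that $\exp(e^{32})\le\kappa^{-1}\le|A|^{1-8/\log\log|A|}$. Both obtained the Gumbel law of independently covered vertices. Broman and Camia argued that this must fail for very small $\kappa$, when one loop may cover all of $A$. They asked what happens in between, and pointed out that the answer should depend on the geometry of $A$.

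For a single random walk, the dependence of the cover time on the geometry was settled by Ding, Lee and Peres \cite{DLP}. On every finite graph it is, up to a universal constant, the number of edges times the squared expected maximum of the free field. Ding \cite{Ding} and Zhai \cite{Zhai} sharpened this, and limit laws have recently been found in planar cases \cite{LS,Zhou,DRZ}. In this paper we prove a theorem of the generality of \cite{DLP} for loop soups. The maximum of the free field is now only one ingredient of the answer, because loops of different sizes compete in covering the set.

We describe the model briefly and leave the details to Section \ref{sec:model}. Take a connected graph with conductances and killing rates, and assume that its Green's function $G$ is finite. We call this a \emph{network}. Let $\mu$ be its loop measure, let $\Gamma_x$ be the set of loops visiting $x$, and put $m_x=\mu(\Gamma_x)$. Loops arrive according to a Poisson process of intensity $\mu\times dt$, and $\CT(A)$ is the first time at which they cover the finite nonempty set $A$.

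Let $\phi$ be the Gaussian free field normalized to unit variance, that is, the centered Gaussian field with covariance
\[
\rho(x,y)=\frac{G(x,y)}{\sqrt{G(x,x)G(y,y)}}.
\]
To a finite nonempty set $B$ we attach a width and a diameter,
\[
w(B)=\BE\max_{x\in B}\phi_x,\qquad
\sigma(B)=\max_{x,y\in B}e^{-\mu(\Gamma_x\cap\Gamma_y)/2}.
\]
Explicitly, $\sigma(B)=\max_{x,y\in B}\sqrt{1-\rho(x,y)^2}$ if $|B|\ge2$, and $\sigma(\{x\})=G(x,x)^{-1/2}$. Define
\begin{equation}\label{eqn:content}
\CH_u(A)=\min\sum_i\Big(\sigma(B_i)+\frac{w(B_i)}{\sqrt u}\Big)^{2u},
\end{equation}
where the minimum is over all partitions $(B_i)$ of $A$. We call the summand the \emph{weight} of $B_i$ at time $u$. Finally, let
\[
\Theta_p(A)=\inf\{u>0:\CH_u(A)\le p\},\qquad
t_p(A)=\inf\{u>0:\BP(\CT(A)>u)\le p\}.
\]

\begin{theorem}\label{thm:main}
There is a universal constant $c>0$ such that for every network, every finite nonempty set $A$ and every $0<p\le1/2$,
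\[
c\,\Theta_p(A)\le t_p(A)\le100\,\Theta_p(A),
\]
and
\[
c\,\Theta_{1/2}(A)\le\BE\CT(A)\le200\,\Theta_{1/2}(A).
\]
\end{theorem}

\noindent{\bf Remarks:}
The partition into singletons has total weight $\sum_xe^{-um_x}$, the expected number of uncovered vertices. It gives the time $\log|A|/m_o$ found in \cite{BC}. The partition with one piece corresponds to covering all of $A$ by the loops through one of its vertices, which is the mechanism of \cite{DLP}. The theorem says that on any graph, a union bound built from these two mechanisms loses only a constant factor in time.

The cover time may be arbitrarily small, and the theorem includes this case. It therefore also concerns intensities far below $1/2$, the smallest one at which the soup is described by a Gaussian field.

The theorem does not identify limit laws. In the range of killing rates of \cite{BC}, the result of that paper is more precise.

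\medskip

We give three further results. The first shows that if the rates $m_x$ stay bounded away from zero, the cover time is concentrated as soon as it diverges. This applies to all subsets of $\BZ^2$ and all $0<\kappa\le1$.

\begin{theorem}\label{thm:var}
Let $m_*=\min(1,\min_{x\in A}m_x)$. For a universal constant $C$,
\[
\Var\CT(A)\le C\,\frac{\log(2/m_*)}{m_*}\,\BE\CT(A).
\]
\end{theorem}

A bounded change of the conductances can change the weight of a long loop by an exponential factor. The cover time is nevertheless stable.

\begin{corollary}\label{cor:stable}
If the conductances and killing rates of two networks on the same graph agree within a factor $\lambda$, then for every $A$ their expected cover times agree within a factor that depends only on $\lambda$.
\end{corollary}

In the plane the content can be evaluated for many sets at once. Let $0<\alpha<1$ and $N,R\ge2$. Say that $A\subset\BZ^2$ is \emph{$(N,R,\alpha)$-spread} if it has $N$ points and diameter at most $R$, and if for each $x\in A$ at most $N^{1-\alpha}$ points $y\in A$ satisfy $|x-y|<R^\alpha$. Large squares, long segments and large square grids of any spacing have this property with $\alpha=1/4$ and $R$ their diameter.

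\begin{corollary}\label{cor:plane}
Consider $\BZ^2$ with unit conductances and killing rate $0<\kappa\le1/2$, and let $L=\log\kappa^{-1}$. If $A$ is $(N,R,\alpha)$-spread then, up to factors depending only on $\alpha$,
\[
\BE\CT(A)\asymp\min\bigg\{\frac{\log N}{\log(2+L)},\ \frac1{\log\big(1+\frac{L}{\log N\,\log R}\big)}\bigg\}.
\]
\end{corollary}

The upper bound in Theorem \ref{thm:main} follows quickly from the Ray--Knight theorem, as in \cite{DLP}. The shape of the weight recalls Gordon's escape theorem \cite{Gordon}. The work lies in the lower bound, where we must construct a cheap partition knowing only that $A$ is usually covered. The number of uncovered points does not carry enough information, so we follow the \emph{width of the uncovered set}. Suppose that each of many well separated sets has a small chance of keeping an uncovered part of width $W$. We show that their union then has a much better chance of keeping an uncovered part, with a gain in width and only a small additive error. This is a growth condition in the sense of Talagrand \cite{Tal}, and we feed it into a variant of his partitioning scheme.

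Several tools are borrowed. We use the stochastic domination of Lupu \cite{Lupu} and Zhai \cite{Zhai}. Lemma \ref{lemma:foster} is a version for sets of Foster's identity \cite{Foster}, which also plays a role in \cite{DLP}. Lemma \ref{lemma:cox} uses the Cox representation of permanental point processes, see \cite{ST}. The idea behind Theorem \ref{thm:var}, that fluctuations are governed by the set covered last, is due to Aldous \cite{Aldous}.

The paper is organized as follows. Section \ref{sec:model} defines the model and collects known tools. Section \ref{sec:Green} bounds the mass of the loops joining separated sets. Section \ref{sec:prob} proves the upper bound and gives conditions under which a set stays uncovered with probability at least $1/4$. The growth condition is proved in Section \ref{sec:second}, and Theorem \ref{thm:main} in Section \ref{sec:main}. Section \ref{sec:examples} contains the remaining proofs and two examples.

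\section{The loop soup}\label{sec:model}

Let $V$ be the countable vertex set of a connected graph with at least two vertices and no self-loops. Edges carry conductances $c_{xy}=c_{yx}>0$ and vertices carry killing rates $\kappa_x\ge0$. We assume that $\pi_x=\kappa_x+\sum_yc_{xy}$ is finite, and that
\[
G=\sum_{n\ge0}P^n<\infty,\qquad\text{where }P(x,y)=\frac{c_{xy}}{\sqrt{\pi_x\pi_y}}.
\]
The measure $\mu$ is obtained by giving the rooted loop $(x_0,\dots,x_{n-1})$ the weight $\frac1n\prod_iP(x_i,x_{i+1})$, where $x_n=x_0$, and forgetting the root. On $\BZ^2$ these are the Green's function and the loop measure of \cite{BC}. We write $\omega_u$ for the loops that have arrived by time $u$ and $\CC_u$ for the set they cover. Since disjoint time intervals are independent,
\begin{equation}\label{eqn:submult}
\BP(\CT(A)>s+t)\le\BP(\CT(A)>s)\,\BP(\CT(A)>t).
\end{equation}

For finite $F$, let $\Gamma_F$ be the set of loops meeting $F$ and let $G_F$ be the restriction of $G$ to $F\times F$. Then
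\begin{equation}\label{eqn:det}
\mu(\Gamma_F)=\log\det G_F.
\end{equation}
See \cite{LeJan} for finite graphs; the general case follows by exhaustion. In particular $m_x=\log G(x,x)$, and $\mu(\Gamma_x\cap\Gamma_y)=-\log(1-\rho(x,y)^2)$ for $x\ne y$. If $n_{xy}(\gamma)$ counts the jumps of $\gamma$ from $x$ to $y$, and $f\ge0$ is a function of the set of visited vertices, then rooting the loop at such a jump gives
\begin{equation}\label{eqn:edge}
\int n_{xy}f\,d\mu=P(x,y)\sum_{\varpi:y\to x}P(\varpi)f(\varpi).
\end{equation}
Here $P(\varpi)$ is the product of the entries of $P$ along the path $\varpi$.

The definition of $\mu$ and both formulas remain valid for any symmetric matrix $P$ on a finite set with nonnegative entries and $I-P$ positive definite, if we allow loops of length one. For finite $S\subset V$, the matrix $P_S=I-G_S^{-1}$ is of this kind. Its entries are the weights of the paths between points of $S$ with no interior vertex in $S$. By inclusion--exclusion, \eqref{eqn:det} determines the intensity of the nonempty sets $\gamma\cap S$. Any quantity that depends only on these sets can therefore be computed with the loop measure of $P_S$, which we call the \emph{soup on $S$}.

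Throughout, $c$ and $C$ are universal positive constants that may change from line to line. We set
\[
d(x,y)=\sqrt{2-2\rho(x,y)},\qquad\delta(x,y)=\sqrt{1-\rho(x,y)^2}.
\]
Thus $d$ is the canonical metric of $\phi$. As $\rho>0$, we have $d^2/2\le\delta^2\le d^2\le2$. Balls and separation refer to $d$, and $D(x,r)$ is the closed ball.

We use the Gaussian concentration, Sudakov--Fernique and generic chaining inequalities in their standard forms. We also use the following form of Sudakov's inequality \cite[Section 2.1]{Tal}. There are constants $0<\eta\le1/4$ and $0<c_0\le1$ such that, if $z_1,\dots,z_N$ are $s$-separated and $U_i\subset D(z_i,\eta s)$ are finite and nonempty, then
\begin{equation}\label{eqn:sudakov}
w\Big(\bigcup_iU_i\Big)\ge\min_iw(U_i)+c_0s\sqrt{\log N}.
\end{equation}

We next describe the loops through a fixed vertex. Let $S$ be finite, let $M$ be the inverse of the matrix $(\rho(x,y))_{x,y\in S}$, and for $x\ne y$ put
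\[
J_{xy}=-M(x,y)=P_S(x,y)\sqrt{G(x,x)G(y,y)}\ge0.
\]
Fix a \emph{root} $z\in S$. Let $h=\rho(\cdot,z)$ and $\tilde J_{xy}=J_{xy}h(x)h(y)$. Since $Mh=\one_{\{z\}}$,
\begin{equation}\label{eqn:htransform}
\langle hf,M(hf)\rangle=f(z)^2+\tfrac12\sum_{x\ne y}\tilde J_{xy}(f(x)-f(y))^2.
\end{equation}
Let $X$ be the walk on $S$ with jump rates $\tilde J$, and let $\capa(z,F)$ be the corresponding effective conductance between $z$ and $F$. Put $\psi=\phi-h\phi_z$. By \eqref{eqn:htransform}, $\psi/h$ is the free field of $X$ pinned at $z$. We denote its covariance by $\tilde g$, so that $\tilde g(x,x)=\delta(x,z)^2/h(x)^2$. Let $R_t$ be the range of $X$, started at $z$ and run until it has spent time $t$ at $z$.

\begin{lemma}\label{lemma:root}
(a) For $F\subset S\setminus\{z\}$ we have $\mu(\Gamma_z\cap\Gamma_F)=\log(1+\capa(z,F))$.

(b) The nonempty traces on $S\setminus\{z\}$ of the loops in $\Gamma_z$ have intensity $\int_0^\infty\BP(R_t\setminus\{z\}\in\cdot\,)e^{-t}dt/t$. The subset of $S\setminus\{z\}$ covered by $\omega_u\cap\Gamma_z$ has the law of $R_\xi\setminus\{z\}$, where $\xi$ is an independent Gamma$(u)$ variable.

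(c) Let $x,y\in S\setminus\{z\}$ be distinct, and let $R^x$ be the range of $X$ up to its last visit to $x$ before hitting $z$. In the soup on $S$,
\[
\int_{z\notin\gamma}n_{xy}f\,d\mu=\tilde J_{xy}\,\tilde g(x,x)\,\BE_y\big[f(R^x);\,X\text{ hits $x$ before $z$}\big].
\]
For $f=1$ this equals $J_{xy}\Cov(\psi_x,\psi_y)$.
\end{lemma}

\begin{proof}
By \eqref{eqn:det}, $\mu(\Gamma_z\cap\Gamma_F)=-\log\Var(\phi_z\mid\phi_F)$. The inverse of this variance is the minimum of \eqref{eqn:htransform} subject to $f(z)=1$ and $f|_F=0$. This gives (a).

We have $\BP(R_t\cap F=\emptyset)=e^{-t\capa(z,F)}$. Hence (b) follows from (a), inclusion--exclusion, and the identities $\int_0^\infty(1-e^{-at})e^{-t}dt/t=\log(1+a)$ and $\BE e^{-a\xi}=(1+a)^{-u}$.

For (c), the rows $a\ne z$ of the matrix $P_S(a,b)G(b,z)/G(a,z)$ sum to one. Until it hits $z$, the resulting chain follows the same paths as $X$, apart from holding. Started at $x$, it visits $x$ on average $G(x,x)\delta(x,z)^2$ times before hitting $z$. So \eqref{eqn:edge} and the last exit decomposition give the formula, with prefactor
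\[
P_S(x,y)\frac{G(y,z)}{G(x,z)}G(x,x)\delta(x,z)^2=\tilde J_{xy}\,\tilde g(x,x).
\]
For $f=1$ we obtain $\tilde J_{xy}\tilde g(y,x)=J_{xy}\Cov(\psi_x,\psi_y)$.
\end{proof}

For $U\subset S$ let $\zeta(U)=\inf\{t:U\subset R_t\}$ and $\tau(U)=\BE\zeta(U)$. The function $\tau$ is increasing, $\tau(U)=\tau(U\setminus\{z\})$ and $\tau(\emptyset)=0$. By the strong Markov property,
\begin{equation}\label{eqn:tauloss}
\BE[\tau(U)-\tau(U\setminus R_t)]\le t.
\end{equation}
Let $\ell_t(x)$ be the time spent at $x$ by the walk that defines $R_t$. We need two known facts about this field:
\begin{equation}\label{eqn:RK}
\ell_t+\tfrac12(\psi/h)^2\overset{d}{=}\tfrac12\big(\psi/h+\sqrt{2t}\big)^2,\qquad
\sqrt{2\ell_t}\preceq\big(\psi/h+\sqrt{2t}\big)^+.
\end{equation}
The first, in which $\ell_t$ and $\psi$ are independent, is the generalized second Ray--Knight theorem \cite{EKMRS}. The second is the stochastic domination of \cite[Theorem 3.1]{Zhai}, see also \cite{Lupu}. The next lemma is essentially the cover time estimate of \cite{DLP,Zhai} in our normalization.

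\begin{lemma}\label{lemma:tau}
Let $U\subset S$ be nonempty and let $0<r<1$ be such that $\delta(x,z)\le r$ on $U$. Put $\Psi=\max_U\psi$. Then $w(U)-r\le\BE\Psi\le w(U)$, and
\begin{gather}
\BP\big(\Psi\ge\sqrt{2t}\big)\le\BP(\zeta(U)>t)\le\tfrac32\BP\big(\Psi\ge\sqrt{2t(1-r^2)}-r\big),\label{eqn:zeta}\\
w(U)-r\le\sqrt{2\tau(U)}\le\frac{w(U)+3r}{\sqrt{1-r^2}}.\label{eqn:tauw}
\end{gather}
\end{lemma}

\begin{proof}
The fields $\psi$ and $h\phi_z$ are independent, so $\BE\Psi\le w(U)$ by Jensen's inequality. The other bound follows from $|\phi_x-\phi_z-\psi_x|\le r^2|\phi_z|$.

The first inequality in \eqref{eqn:zeta} follows from the domination in \eqref{eqn:RK}, as $h\le1$ and $\psi$ is symmetric. For the second, suppose that $\ell_t(x)=0$ for some $x\in U$. Since $\Var\psi_x\le r^2$, we have $|\psi_x|\le r$ with conditional probability at least $2/3$. The identity in \eqref{eqn:RK} then gives
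\[
\tfrac23\BP(\zeta(U)>t)\le\BP\big(\exists x\in U:|\psi_x+h(x)\sqrt{2t}|\le r\big),
\]
and $h\ge\sqrt{1-r^2}$ on $U$.

The lower bound in \eqref{eqn:tauw} is immediate from \eqref{eqn:zeta}. By \eqref{eqn:zeta} and concentration, $\sqrt{2\zeta(U)(1-r^2)}$ exceeds $w(U)+r+yr$ with probability at most $\frac32e^{-y^2/2}$. Its $L^2$ norm is thus at most $w(U)+r+\sqrt3\,r$.
\end{proof}

\section{Green's function estimates}\label{sec:Green}

An \emph{$s$-configuration} consists of $N\ge2$ points $z_i$ that are $s$-separated, called centers, and finite sets $B_i$ with $z_i\in B_i\subset D(z_i,\eta s)$. Given one, we take $S=\bigcup_iB_i$ in the definition of $J$ and put $S_i=S\setminus B_i$. Let $\Lambda$ be the set of loops that meet at least two of the $B_i$, and let $\Lambda_i=\Lambda\cap\Gamma_{B_i}$. These loops are the only source of dependence between the $B_i$. Define
\[
Q_i=\sum_{x\in B_i,\,y\in S_i}J_{xy}\,d(y,z_i)^2,
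\]
and call $i$ \emph{light} if $Q_i\le6$. The point of the next lemma is that its bounds do not depend on $N$ or on the sizes of the $B_i$.

\begin{lemma}\label{lemma:foster}
At least half of the indices are light. If $i$ is light, then
\[
\capa(z_i,S_i)\le\frac{11}{s^2},\qquad\mu(\Lambda_i\setminus\Gamma_{z_i})\le6,\qquad e^{\mu(\Lambda_i)}\le\frac C{s^2}.
\]
\end{lemma}

\begin{proof}
Let $h_i=\rho(\cdot,z_i)$ and define $f$ on $S$ by $f=h_i$ on $B_i$. Then $f\ge7/8$. As $Mh_i=\one_{\{z_i\}}$ and $h_i-f$ vanishes on $B_i$,
\[
1=\langle f\one_{B_i},Mh_i\rangle=\langle f\one_{B_i},Mf\rangle+\sum_{x\in B_i,\,y\in S_i}f(x)J_{xy}\big(f(y)-h_i(y)\big).
\]
If $y\in B_j$ with $j\ne i$, then $d(y,z_j)\le s/4$ and $d(y,z_i)\ge3s/4$. Therefore
\[
f(y)-h_i(y)=\tfrac12\big(d(y,z_i)^2-d(y,z_j)^2\big)\ge\tfrac49d(y,z_i)^2.
\]
Summing over $i$ and using $\langle f,Mf\rangle\ge0$, we get $\sum_iQ_i\le3N$. This proves the first claim.

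Let $i$ be light and take $z_i$ as the root. The edges from $B_i$ to $S_i$ form a cut, so $\capa(z_i,S_i)\le Q_i/(3s/4)^2\le11/s^2$. In the soup on $S$, a loop of $\Lambda_i\setminus\Gamma_{z_i}$ jumps from some $x\in B_i\setminus\{z_i\}$ to some $y\in S_i$. For such a pair, $\Cov(\psi_x,\psi_y)\le d(x,z_i)d(y,z_i)\le d(y,z_i)^2$. Lemma \ref{lemma:root}(c) thus gives $\mu(\Lambda_i\setminus\Gamma_{z_i})\le Q_i$. Finally $\mu(\Lambda_i\cap\Gamma_{z_i})\le\log(1+11/s^2)$ by Lemma \ref{lemma:root}(a).
\end{proof}

The second estimate shows that removing the loops through a nearby vertex reduces correlations.

\begin{lemma}\label{lemma:three}
For a finite set $F$, a vertex $z\notin F$ and any vertex $z_*$,
\[
\mu\big((\Gamma_z\cap\Gamma_F)\setminus\Gamma_{z_*}\big)\le\log\big(1+d(z,z_*)^2\capa(z,F)\big).
\]
Moreover, $\capa(z,\{y\})\le2/d(z,y)^2$ for $y\ne z$.
\end{lemma}

\begin{proof}
Lemma \ref{lemma:root}(a) gives $1+\capa(z,\{y\})=\delta(z,y)^{-2}$, and hence the second claim. For the first we may assume $z_*\ne z$. By the same lemma, the left side is
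\[
\log\frac{1+\capa(z,F\cup\{z_*\})}{1+\capa(z,\{z_*\})}.
\]
It remains to note that $\capa(z,\cdot)$ is subadditive, being the rate of excursions from $z$ that hit a set.
\end{proof}

\section{Probability estimates}\label{sec:prob}

We start with the upper bound on the cover time.

\begin{proposition}\label{prop:upper}
If $\CH_u(A)\le1/2$, then $\BP(\CT(A)>100u)\le\CH_u(A)$.
\end{proposition}

\begin{proof}
Let $B$ be a piece of an optimal partition. Write $\sigma=\sigma(B)$, $w=w(B)$ and $b=\sigma+w/\sqrt u$, so that $b^{2u}\le1/2$. It suffices to show that $\BP(\CT(B)>100u)\le b^{2u}$. For a singleton $\{x\}$ this is clear, since $b^{2u}=e^{-um_x}$.

Let $|B|\ge2$ and choose a root $z\in B$. By Lemma \ref{lemma:root}(b), the probability in question is at most $\BP(\zeta(B)>\xi)$, where $\xi$ is Gamma$(100u)$. Put $t_0=2(w+\sigma)^2/(1-\sigma^2)$. By \eqref{eqn:zeta} and concentration,
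\[
\BP(\zeta(B)>t)\le\tfrac32\exp\Big(-\frac{t(1-\sigma^2)}{4\sigma^2}\Big)\qquad\text{for }t\ge t_0.
\]
Since $w(\{x,y\})=d(x,y)/\sqrt{2\pi}$, we have $\sigma\le3w$. Also $w/\sqrt u\le\min(b,1-\sigma)$. Hence $t_0\le32w^2/(1-\sigma)\le32ub$, and
\[
\BP(\zeta(B)>\xi)\le\Big(\frac{et_0}{100u}\Big)^{100u}+\tfrac32\Big(1+\frac{1-\sigma^2}{4\sigma^2}\Big)^{-100u}
\le b^{100u}+\tfrac32\sigma^{50u}\le b^{2u}.\qedhere
\]
\end{proof}

We turn to lower bounds. From here to the end of Section \ref{sec:main} we fix $u>0$ and write $v=1+u$. The next lemma shows that many points with small covering rates cannot all be covered, whatever their correlations.

\begin{lemma}\label{lemma:cox}
Let $E$ be a finite set, and let $\Lambda'$ be a set of loops containing every loop that visits at least two points of $E$. Suppose that $\mu(\Lambda'\cap\Gamma_x)\le\log(1+q)$ for all $x\in E$, and that $\log|E|\ge32(1+vq)$. Then with probability at least $1/2$ the loops of $\omega_u\cap\Lambda'$ do not cover $E$.
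\end{lemma}

\begin{proof}
Let $\hat m_x=\mu(\Lambda'\cap\Gamma_x)$ and $\hat G(x,y)=\rho(x,y)e^{(\hat m_x+\hat m_y)/2}$ for $x,y\in E$. A loop outside $\Lambda'$ visits at most one point of $E$, so \eqref{eqn:det} gives $\mu(\Lambda'\cap\Gamma_F)=\log\det\hat G_F$ for $F\subset E$. The off-diagonal entries of $\hat G^{-1}$ are nonpositive. Its diagonal entries $\det\hat G_{E\setminus\{x\}}/\det\hat G$ are at most one. Thus $\hat P=I-\hat G^{-1}$ has nonnegative entries, and we may work with its loop soup. We run this soup until time $n=\lceil u\rceil\le v$.

We have $\sum_{x,y}\hat P(x,y)\hat G(y,x)=\sum_x(\hat G(x,x)-1)\le q|E|$. Averaging over subsets, we find $E'\subset E$ with $\lceil|E|^{1/4}\rceil$ points such that
\[
\sum_{x\ne y\in E'}\hat P(x,y)\hat G(y,x)\le4q|E|^{-1/2}\le\frac1{8v}.
\]
By \eqref{eqn:edge}, with probability at least $7/8$ no loop jumps between distinct points of $E'$ by time $n$. The loops without such jumps form the soup of the matrix $P'$ obtained from $\hat P$ by setting the corresponding entries to zero. Let $G'=(I-P')^{-1}$. Then $G'-I=P'+P'G'P'$, and $P'$ is diagonal on $E'\times E'$. So the restriction of $G'-I$ to $E'$ is a covariance matrix, with variances at most $q$.

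Let $\chi^1,\dots,\chi^{2n}$ be independent centered Gaussian vectors with this covariance, and put $Y_x=\frac12\sum_j(\chi^j_x)^2$. For $F\subset E'$ we have $\BE\prod_{x\in F}e^{-Y_x}=(\det G'_F)^{-n}$. Hence the subset of $E'$ left uncovered by the soup of $P'$ can be sampled by keeping each $x$ with probability $e^{-Y_x}$, independently given $Y$. With probability at least $7/8$ the average of the $Y_x$ is at most $8vq$. In that case $\sum_xe^{-Y_x}\ge|E|^{1/4}e^{-8vq}\ge3$ by convexity. Altogether, $E$ is covered with probability at most $1/8+1/8+e^{-3}<1/2$.
\end{proof}

The second obstruction to covering is a large width.

\begin{lemma}\label{lemma:wide}
Consider an $s$-configuration with $\rho\ge1/2$ on $S\times S$. Let $i$ be light and let $U\subset B_i$ satisfy $w(U)\ge11\sqrt v$. Then with probability at least $1/2$ the loops of $\omega_u\cap\Lambda$ do not cover $U$.
\end{lemma}

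\begin{proof}
Take $z=z_i$ as the root. For $U'\subset B_i$ put $\Delta(\gamma)=\tau(U')-\tau(U'\setminus\gamma)$, which is nonnegative and increasing in the trace of $\gamma$. We claim that
\begin{equation}\label{eqn:drift}
\int_\Lambda\Delta\,d\mu\le25.
\end{equation}
The loops through $z$ contribute at most $1$, by Lemma \ref{lemma:root}(b) and \eqref{eqn:tauloss}.

Let $y\in S_i$. The walk $X$ spends a mean time $\tilde g(y,y)$ at $z$ before it first hits $y$. Let $R'$ be its range from then until it returns to $z$. After that it has at most $U'\setminus R'$ left to cover, so $\BE_y\Delta(R')\le\tilde g(y,y)$. Since $R^x\subset R'$, Lemma \ref{lemma:root}(c) gives
\[
\int_{\Lambda_i\setminus\Gamma_z}\Delta\,d\mu\le\sum_{x\in B_i,\,y\in S_i}\tilde J_{xy}\,\tilde g(x,x)\,\tilde g(y,y)
=\sum_{x\in B_i,\,y\in S_i}J_{xy}\frac{\delta(x,z)^2\delta(y,z)^2}{h(x)h(y)}\le4Q_i.
\]
As $\Delta=0$ on $\Lambda\setminus\Lambda_i$, this proves \eqref{eqn:drift}.

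Let $U_t$ be the part of $U$ not covered by $\omega_t\cap\Lambda$. This is a finite Markov chain, and \eqref{eqn:drift} gives $\BE[\tau(U)-\tau(U_u)]\le25u$. By \eqref{eqn:tauw}, $\tau(U)\ge50v$. Hence $\BP(U_u=\emptyset)\le25u/\tau(U)\le1/2$.
\end{proof}

We can now introduce the quantity that drives the lower bound. For finite $B$, let
\[
\CW(B)=w(B\setminus\CC_u),\qquad\text{with }w(\emptyset)=-\infty.
\]
Thus $\CW(B)\ge0$ exactly when $B$ is not covered at time $u$. For $W\ge0$, an \emph{$(N,s,W)$-family} is an $s$-configuration of $N$ sets with
\[
\BP(\CW(B_i)\ge W)\ge N^{-1/8}\qquad\text{for all }i.
\]

Suppose we retain at least $\sqrt N$ sets of such a family, with centers that are $s'$-separated for some $s'\ge s$. They form an $s'$-configuration, and $S$, $\Lambda$ and lightness will refer to this one. Let $U_i$ be the part of $B_i$ not covered by $\omega_u\setminus\Lambda$. Call a retained index $i$ \emph{good} if it is light and $w(U_i)\ge W$, and let $I$ be the set of good indices.

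\begin{lemma}\label{lemma:good}
If $N\ge C$, then $\BP(|I|\ge N^{1/4})\ge1/2$. The sets $U_i$ are jointly independent of $\omega_u\cap\Lambda$.
\end{lemma}

\begin{proof}
The $U_i$ depend on disjoint classes of loops outside $\Lambda$, and $U_i\supset B_i\setminus\CC_u$. By Lemma \ref{lemma:foster}, $|I|$ dominates a binomial variable with mean at least $N^{3/8}/2$. Now apply Chebyshev's inequality.
\end{proof}

We will choose the retained sets using the following dichotomy, valid for every $r>0$:
\begin{equation}\label{eqn:pigeon}
\text{at least $\sqrt N$ centers are $r$-separated, or at least $\sqrt N$ lie in a ball of radius $r$.}
\end{equation}
It follows by taking a maximal $r$-separated set of centers.

Four large constants $K$, $C_1$, $C_2$ and $C_3$ appear below, and they are chosen in this order. The constants $c$ and $C$ in Sections \ref{sec:prob}--\ref{sec:main} do not depend on $C_2$ or $C_3$.

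\begin{proposition}\label{prop:top}
Suppose that $\BP(\CT(A)>u)<1/4$. Then every $(N,s,W)$-family in $A$ with $\log N\ge C_2v$ satisfies $W+s\sqrt{\log N}\le K\sqrt v$.
\end{proposition}

\begin{proof}
Suppose that at least $\sqrt N$ centers are $s'$-separated, where $s'\ge s$ and $(s')^2\log N\ge K'v$. Retain these. On the event $|I|\ge N^{1/4}$, form a set $E$ by taking one point from each $U_i$ with $i\in I$. By Lemma \ref{lemma:foster}, Lemma \ref{lemma:cox} applies with $\Lambda'=\Lambda$ and $q=C/(s')^2$, provided that $K'$ is a large universal constant. With Lemma \ref{lemma:good} this gives $\BP(\CT(A)>u)\ge1/4$, a contradiction.

Taking $s'=s$ shows that $s^2\log N<K'v$. In particular $s<1/4$ if $C_2\ge16K'$. Taking $s'=1/4$ and using \eqref{eqn:pigeon}, we find at least $\sqrt N$ centers in a ball of radius $1/4$. Retain these. Their sets have a union of $d$-diameter at most $1$, on which $\rho\ge1/2$. If $W\ge11\sqrt v$, Lemma \ref{lemma:wide} applied to $U_i$ for one good $i$ gives the same contradiction. So we may take $K=11+\sqrt{K'}$.
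\end{proof}

\section{Second moment estimates}\label{sec:second}

In this section we prove the growth condition. It says that the gain in \eqref{eqn:sudakov} survives the loops of $\Lambda$, up to an additive error, with probability at least $e^{-H}$. The error is
\[
a(H)=C_1\sqrt v\,e^{-H/(100u)}.
\]
It is important that neither the error nor the probability depends on the scale $s$.

\begin{proposition}\label{prop:growth}
Let $H\ge C_2v$. Suppose that $B$ contains an $(N,s,W)$-family with $\log N\ge H$, and that $W'=W+c_1s\sqrt{\log N}$ satisfies $a(H)<W'\le K\sqrt v$, where $c_1=c_0/3$. Then
\[
\BP\big(\CW(B)\ge W'-a(H)\big)\ge e^{-H}.
\]
\end{proposition}

\begin{proof}
Let $\epsilon=e^{-H/(50u)}$. Then $a(H)=C_1\sqrt{\epsilon v}$, and $\epsilon\le e^{-C_2/50}$ is as small as we wish. By \eqref{eqn:pigeon}, one of two cases occurs.

\medskip\noindent{\bf Case 1:} At least $\sqrt N$ centers are $\max(s,\epsilon)$-separated.

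Retain these and condition on $\omega_u\setminus\Lambda$, assuming $|I|\ge N^{1/4}$. By Lemma \ref{lemma:foster}, each $i\in I$ has $\omega_u\cap\Lambda_i=\emptyset$ with probability at least
\[
(\epsilon^2/C)^u\ge p_0:=e^{-3H/50}\ge N^{-1/16}.
\]
The fraction of such indices in $I$ has mean at least $p_0$, so it is at least $p_0/2$ with probability at least $p_0/2$. In that event at least $N^{1/8}$ of the good sets $U_i$ stay uncovered, and $\CW(B)\ge W'$ by \eqref{eqn:sudakov}. The total probability is at least $p_0/4\ge e^{-H}$.

\medskip\noindent{\bf Case 2:} We have $s<\epsilon$, and at least $\sqrt N$ centers lie in a ball of radius $\epsilon$.

Retain these and again condition on $\omega_u\setminus\Lambda$, assuming $|I|\ge N^{1/4}$. Avoiding all of $\Lambda_i$ may now be too costly. We will instead choose a root, avoid only the loops that miss it, and bound the damage done by the others.

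For $i\in I$ and $t\ge s$, let $n(i,t)$ be the number of $j\in I$ with $d(z_i,z_j)\le t$. Choose $(i_*,r)$ maximizing $n(i,t)t^{-4u}$. Let $z_*=z_{i_*}$, and let $I'$ be the set counted by $n(i_*,r)$. Maximality, and in particular comparison with $t=1$, gives
\begin{equation}\label{eqn:frostman}
n(i,t)\le|I'|(t/r)^{4u}\quad(i\in I,\ t\ge s),\qquad|I'|\ge N^{1/4}s^{4u}.
\end{equation}

For $i\in I'$ let $E_i$ be the event that $\omega_u$ has no loop in $\Lambda_i\setminus\Gamma_{z_*}$. Then $\BP(E_i)\ge(s^2/C)^u\ge s^{3u}$. Put $d_{ij}=\max(s,d(z_i,z_j))$. Apart from a set of mass at most $12$, the loops of $\Lambda_i\cap\Lambda_j$ belong to $\Gamma_{z_i}\cap\Gamma_F$, where $F=\{z_j\}$ if $j\ne i$ and $F=S_i$ if $j=i$. In both cases $\capa(z_i,F)\le11/d_{ij}^2$. Lemma \ref{lemma:three} therefore gives
\[
\frac{\BP(E_i\cap E_j)}{\BP(E_i)\BP(E_j)}
=\exp\Big(u\,\mu\big((\Lambda_i\cap\Lambda_j)\setminus\Gamma_{z_*}\big)\Big)
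\le C^u\max\big(1,(r/d_{ij})^{2u}\big).
\]
By \eqref{eqn:frostman}, the fraction of $j\in I'$ with $(r/d_{ij})^{2u}\ge y$ is at most $y^{-2}$. So the average of the right side over $j$ is at most $2C^u$. It follows that
\[
Z=\frac1{|I'|}\sum_{i\in I'}\frac{\one_{E_i}}{\BP(E_i)}
\]
has $\BE Z=1$ and $\BE Z^2\le2C^u$. By the Paley--Zygmund inequality, $\BP(Z\ge1/2)\ge C^{-u}/8$.

Suppose that $Z\ge1/2$, and let $U$ be the union of the $U_i$ for which $E_i$ occurs. There are at least $\max(1,\frac12N^{1/4}s^{7u})$ such indices. If $s^{7u}\ge N^{-1/16}$, this is at least $N^{1/8}$, and $w(U)\ge W'$ by \eqref{eqn:sudakov}. Otherwise $s^2\log N\le112\,us^2\log(1/s)\le112\,v\epsilon$, and we simply use $w(U)\ge W$. Either way,
\begin{equation}\label{eqn:wU}
w(U)\ge W'-C\sqrt{\epsilon v}.
\end{equation}

Only the loops of $\Lambda\cap\Gamma_{z_*}$ remain, and they are independent of those examined so far. Take $z_*$ as the root. By Lemma \ref{lemma:root}(b), the subset of $S$ that they cover is dominated by $R_\xi$, where $\xi$ is Gamma$(u)$. We have
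\[
\BP(\xi\le\epsilon v)\ge\frac{e^{-v}(\epsilon v)^u}{\Gamma(u+1)}\ge e^{-v}\epsilon^u.
\]
Let $U'=U\setminus R_\xi$. Given $\xi\le\epsilon v$, \eqref{eqn:tauloss} shows that $\tau(U')\ge\tau(U)-2\epsilon v$ with probability at least $1/2$. Since $U\subset D(z_*,3\epsilon)$, \eqref{eqn:wU} and the lower bound in \eqref{eqn:tauw} then give
\[
\sqrt{2\tau(U')}\ge W'-C\sqrt{\epsilon v}.
\]
For large $C_1$ the right side is positive, so $U'\ne\emptyset$. The upper bound in \eqref{eqn:tauw} and $W'\le K\sqrt v$ now yield $w(U')\ge W'-C_1\sqrt{\epsilon v}$. The total probability is at least $\frac1{32}C^{-u}e^{-v}e^{-H/50}\ge e^{-H}$.
\end{proof}

\section{Proof of main theorem}\label{sec:main}

It remains to turn the growth condition into a partition.

\begin{proposition}\label{prop:lower}
If $p=\BP(\CT(A)>u)\le e^{-4C_2}$, then $\CH_{C_3u}(A)\le p$.
\end{proposition}

\begin{proof}
We distinguish two cases:
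\begin{align*}
&\text{(I)}&&p\le e^{-2C_2v},&&H_0=\tfrac12\log(1/p),&&b_0=a(H_0);\\
&\text{(II)}&&p>e^{-2C_2v},&&H_0=C_2v,&&b_0=K\sqrt v.
\end{align*}
In both, $H_0\ge C_2v$ and $e^{-3H_0}\le p/3$. In case (II) we have $u>1$. Let $\beta=64/\eta^2$ and
\[
H_n=\beta^nH_0,\qquad N_n=\lceil e^{8H_n}\rceil,\qquad b_n=a(H_n)\quad(n\ge1).
\]
For large $C_2$ we have $\sum_{n>k}b_n\le b_k$ for every $k\ge0$. For $B\subset A$ define
\[
F_n(B)=\max\{W\ge0:\BP(\CW(B)\ge W)\ge e^{-H_n}\},
\]
with $F_n(B)=-\infty$ if there is no such $W$. This is increasing in $B$.

A \emph{cell} is a triple $(B,k,b)$, with $B\subset A$, $k\ge0$ and $b>0$, such that
\begin{equation}\label{eqn:cell}
W+c_1s\sqrt{H_n}\le b\quad\text{for every $n>k$ and every $(N_n,s,W)$-family in $B$.}
\end{equation}
We call $k$ its level, and we say that it is \emph{dead} if $F_k(B)=-\infty$. By Proposition \ref{prop:top}, $(A,0,K\sqrt v)$ is a cell. By Propositions \ref{prop:top} and \ref{prop:growth}, so is $(B,k,F_k(B)^++a(H_k))$ for all $B$ and $k$. In case (I) we have $F_0(A)=-\infty$. Hence $(A,0,b_0)$ is a cell in both cases, and we call it the initial cell.

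\medskip\noindent{\bf Step 1: Nets in a cell.}
Fix a cell $(B,k,b)$. For $n>k$ and $-1\le j\le n$, let $s_{n,j}=2^{-j}b/(c_1\sqrt{H_n})$. Go through the points $x\in B$ in decreasing order of $F_n(B\cap D(x,\eta s_{n,j}))$. Keep a point if it is at distance at least $s_{n,j}$ from those already kept, and stop if $N_n$ points have been kept. Call the resulting set $Z_{n,j}$.

If $x\in B$ and $d(x,Z_{n,j})\ge s_{n,j}$, the procedure stopped before reaching $x$. There are then $N_n$ kept points with values at least that of $x$. If this value is $W\ge0$, they are the centers of an $(N_n,s_{n,j},W)$-family. So \eqref{eqn:cell} gives
\begin{equation}\label{eqn:drop}
F_n(B\cap D(x,\eta s_{n,j}))\le b-2^{-j}b.
\end{equation}
Let $Z_n=\bigcup_jZ_{n,j}$ and $e_n(x)=c_1\sqrt{H_n}\,d(x,Z_n)$.

\medskip\noindent{\bf Step 2: Children of a cell.}
Fix $x\in B$ and write $e_n=e_n(x)$. Call $n>k$ \emph{active} if $e_n\ge2^{-n}b$. No level with $N_n>|A|$ is active. If there is no active level, $x$ is assigned no child. Otherwise let $n$ be the first active level with
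\begin{equation}\label{eqn:stop}
e_{n+1}\le2\min(e_n,2b).
\end{equation}
It exists, because an active level that violates \eqref{eqn:stop} is followed by another active level. For the same reason the active levels up to $n$ form an interval.

Let $j\ge-1$ be the smallest index with $2^{-j}b\le e_n$. Then $j\le n$, \eqref{eqn:drop} applies, and $\min(e_n,2b)\le2^{1-j}b$. Let $z\in Z_{n+1}$ be nearest to $x$. By \eqref{eqn:stop}, $d(x,z)\le4s_{n,j}/\sqrt\beta=\eta s_{n,j}/2$. Therefore
\[
B'=B\cap D(z,\eta s_{n,j}/2)
\]
contains $x$ and is contained in $D(x,\eta s_{n,j})$. The child assigned to $x$ is the cell $(B',n,b')$ with $b'=F_n(B')^++b_n$.

If $e_n\ge2b$, then $j=-1$ and \eqref{eqn:drop} shows that the child is dead. Suppose that the child is not dead. Then $e_n<2b$, and \eqref{eqn:drop} gives $0\le F_n(B')\le b-e_n/2$. Going backwards from $n$, the failure of \eqref{eqn:stop} shows that $e_l<e_{l+1}/2$ for every active $l<n$. Thus, for a child that is not dead,
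\begin{equation}\label{eqn:telescope}
b'\le b-\tfrac12e_n+b_n,\qquad\sum_{k<l\le n}e_l\le2e_n+\sum_{k<l\le n}2^{-l}b.
\end{equation}

\medskip\noindent{\bf Step 3: The partition.}
Apply this construction to the initial cell and recursively to all children. A child of level $n$ is determined by its parent, $j$ and $z$. So a cell has at most $(n+3)^2N_{n+1}$ children of level $n$, and there are at most $e^{CH_n}$ cells of level at most $n$. Let $T_n$ be the union of the sets $Z_n$ over all cells of level less than $n$. Then $|T_n|\le e^{CH_n}$.

Each $x\in A$ follows a finite chain of cells. Let $k=k(x)$ be the level of the last cell in its chain that is dead or initial. The third entry of this cell is $b_k$, and \eqref{eqn:telescope} applies at every later step. Telescoping the first inequality shows that all later third entries are at most $2b_k$, and that the values $e_n$ at these steps sum to at most $4b_k$. In the final cell of the chain no level is active. The second inequality therefore gives
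\begin{equation}\label{eqn:chain}
c_1\sum_{n>k}\sqrt{H_n}\,d(x,T_n)\le10\,b_k.
\end{equation}

Partition $A$ according to the value $k=k(x)$ and a nearest point to $x$ in $T_{k+1}$. There are at most $e^{CH_k}$ pieces with a given $k$. For such a piece $\Pi$, \eqref{eqn:chain} and the generic chaining bound along $T_{k+1},T_{k+2},\dots$ give
\begin{equation}\label{eqn:piece}
\max_{x,y\in\Pi}d(x,y)\le\frac{Cb_k}{\sqrt{H_k}},\qquad w(\Pi)\le Cb_k.
\end{equation}

\medskip\noindent{\bf Step 4: The weights.}
First let $k\ge1$, or $k=0$ in case (I). Then $b_k=a(H_k)$, and each $x\in\Pi$ lies in a dead cell of level $k$, so $e^{-um_x}\le e^{-H_k}$. This bounds $\sigma(\Pi)$ when $\Pi$ is a singleton, and \eqref{eqn:piece} bounds it otherwise. Since $v\le H_k$ and $H_k/u\ge C_2$,
\[
\sigma(\Pi)+\frac{w(\Pi)}{\sqrt{C_3u}}\le C\sqrt{H_k/u}\;e^{-H_k/(100u)}\le e^{-H_k/(200u)}.
\]
At time $C_3u$, the total weight of these pieces is at most
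\[
\sum_{k\ge0}e^{CH_k-C_3H_k/100}\le e^{-3H_0}\le p/3.
\]

It remains to treat $k=0$ in case (II), where $v\le2u$. If $\Pi$ is not a singleton, \eqref{eqn:piece} gives $\sigma(\Pi)\le CK/\sqrt{C_2}\le1/4$ and $w(\Pi)/\sqrt{C_3u}\le1/4$. Its weight is thus at most $e^{-C_3u}$. The same holds for a singleton $\{x\}$ with $m_x\ge1$. There are at most $e^{CH_0}$ such pieces and $H_0\le2C_2u$, so their total weight is at most $e^{-3H_0}\le p/3$.

List the remaining singletons as $x_1,x_2,\dots$ in increasing order of $m_x$. We have $e^{-um_{x_i}}\le p$, and hence $um_{x_i}\ge1$. Apply Lemma \ref{lemma:cox} to $\{x_1,\dots,x_i\}$, with all loops and $q=2m_{x_i}$. As $p<1/2$, we must have
\[
\log i<32(1+2vm_{x_i})\le160\,um_{x_i}.
\]
For $C_3\ge322$, the weight $e^{-C_3um_{x_i}}$ is therefore at most $p^2/i^2$. These weights sum to at most $p/3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
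Proposition \ref{prop:upper} gives $t_p\le100\,\Theta_p$. Conversely, suppose that $\BP(\CT(A)>u)\le p\le1/2$, and let $n=\lceil4C_2/\log2\rceil$. By \eqref{eqn:submult}, $\BP(\CT(A)>nu)\le\min(p,e^{-4C_2})$. Proposition \ref{prop:lower} at time $nu$ then gives $\CH_{nC_3u}(A)\le p$. Hence $\Theta_p\le nC_3t_p$. Finally, $t_{1/2}/2\le\BE\CT(A)\le2t_{1/2}$ by Markov's inequality and \eqref{eqn:submult}.
\end{proof}

\section{Consequences, examples and discussion}\label{sec:examples}

The proofs of Theorem \ref{thm:var} and Corollary \ref{cor:stable} both use the following crude bound.

\begin{lemma}\label{lemma:split}
If $u\ge16w(B)^2$ and $m\le\min(1,\min_{x\in B}m_x)$, then $\CH_u(B)\le\exp(Cw(B)^2-um)$.
\end{lemma}

\begin{proof}
By \eqref{eqn:sudakov}, $B$ can be split into at most $e^{Cw(B)^2}$ pieces of $d$-diameter at most $1/4$. A singleton has weight $e^{-um_x}$, and any other piece has weight at most $4^{-u}$.
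\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:var}]
For nonempty $U\subset A$, let $\theta(U)=\BE\CT(U)$ and let $\nu(U)$ be the mass of the loops that cover $U$ on their own. Put $\theta(\emptyset)=0$. We first show that $\nu(U)$ is small when $\theta(U)$ is large. By Lemma \ref{lemma:split} and Theorem \ref{thm:main},
\begin{equation}\label{eqn:thetaw}
\theta(U)\le C(1+w(U)^2)/m_*.
\end{equation}
Suppose that $w=w(U)\ge C$ and choose a root in $U$. Lemma \ref{lemma:tau} and concentration give $\BP(\zeta(U)\le w^2/8)\le e^{-cw^2}$. For $t\le1$ we have $\BP(\zeta(U)>1)\le\BP(\zeta(U)>t)^{\lfloor1/t\rfloor}$, and so $\BP(\zeta(U)\le t)\le4te^{-cw^2}$. By Lemma \ref{lemma:root}(b),
\[
\nu(U)=\int_0^\infty\BP(\zeta(U)\le t)e^{-t}\frac{dt}t\le Ce^{-cw^2}.
\]
Together with \eqref{eqn:thetaw}, this shows that for a suitable $C$,
\begin{equation}\label{eqn:nu}
\nu(U)\le\theta(U)^{-3}\qquad\text{whenever }\theta(U)>\theta_0:=Cm_*^{-1}\log(2/m_*)\ge1.
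\end{equation}

Write $\CT=\CT(A)$ and $U_t=A\setminus\CC_t$. Adding a loop $\gamma$ after time $\CT$ changes nothing. Adding it earlier lowers $\CT$ by at most the length of the interval $\{t<\CT:U_t\subset\gamma\}$, and the square of this length is $2\int_0^{\CT}\one\{U_t\subset\gamma\}(\CT-t)\,dt$. The Poincar\'e inequality for Poisson processes \cite[Chapter 18]{LP} bounds the variance by the integral of the mean squared effect of adding one point. Hence
\[
\Var\CT\le2\,\BE\int_0^{\CT}\CT(\CT-t)\nu(U_t)\,dt\le2\,\BE\int_0^{\CT}(t+2\BE\CT)\,\theta(U_t)\nu(U_t)\,dt.
\]
In the second step we used the Markov property and the bound $\BE[\CT(U)^2]\le2\theta(U)^2\le2\theta(U)\BE\CT$, which follows from \eqref{eqn:submult}.

Since $\nu(U_t)$ is the rate at which $U_t$ jumps to the empty set, $\BE\int_0^{\CT}(t+2\BE\CT)\nu(U_t)\,dt=3\BE\CT$. So the times with $\theta(U_t)\le\theta_0$ contribute at most $6\theta_0\BE\CT$.

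Now let $y=2^j\theta_0$ with $j\ge0$, and let $s_y$ be the first time at which $\theta(U_t)\le2y$. The strong Markov property gives $\BE\int_{s_y}^{\CT}(t+2\BE\CT)\,dt\le8y\,\BE\CT$. By \eqref{eqn:nu}, the times with $y<\theta(U_t)\le2y$ contribute at most $16\BE\CT/y$. Summing over $j$ completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:stable}]
Primes refer to the second network, and constants may depend on $\lambda$. The two Dirichlet forms are comparable. Hence so are the quadratic forms of $g(x,y)=G(x,y)/\sqrt{\pi_x\pi_y}$ and of $g'$. If $\varphi$ is a centered Gaussian field with covariance $g$, then
\[
\delta(x,y)^2=\min_a\frac{\Var(\varphi_x-a\varphi_y)}{\Var\varphi_x},\qquad
e^{m_x}-1=\frac1{\pi_x}\sum_{y,z}c_{xy}c_{xz}g(y,z).
\]
Since also $g,g'\ge0$, it follows that $\delta'\asymp\delta$ and $m'_x\asymp m_x$. By the Sudakov--Fernique inequality, $w'\asymp w$.

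Let $B$ be a set with $b=\sigma+w/\sqrt u<1$, where $\sigma=\sigma(B)$ and $w=w(B)$. By Theorem \ref{thm:main} and symmetry, it suffices to show that $\CH'_{nu}(B)\le b^{2u}$ for a large constant $n$. For a singleton this follows from $m'_x\asymp m_x$. Otherwise $\sigma'(B)+w'(B)/\sqrt u\le C'b$ for some $C'>1$. If $b\le(C')^{-2}$, then $C'b\le\sqrt b$ and we keep $B$ as one piece. If not, we use $w^2\le(1-\sigma)u$ and $m_x\ge\log\sigma^{-2}\ge1-\sigma$ for $x\in B$. Lemma \ref{lemma:split} gives
\[
\CH'_{nu}(B)\le\exp\big((C-cn)(1-\sigma)u\big).
\]
This is at most $b^{2u}$ for large $n$, because $\log(1/b)\le(C')^2(1-b)\le(C')^2(1-\sigma)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:plane}]
Constants may depend on $\alpha$. On $\BZ^2$ we have $G(o,o)\asymp L$ and $G(o,o)-G(o,x)\asymp\min(L,\log(1+|x|))$. The estimates of $G(o,o)$ and the lower bound on the difference are in \cite[Section 3]{BC}. The upper bound follows by comparing the Fourier integral of the difference with that of the potential kernel. Consequently
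\[
m_o\asymp\log(2+L),\qquad d(x,y)^2\asymp\min\Big(1,\frac{\log(1+|x-y|)}L\Big).
\]
Let $q=\log N\log R/L$ and $f(q)=1/\log(1+1/q)$, and note that $q\le f(q)\le q+1/2$.

The partition into singletons gives $\Theta_{1/2}(A)\le\log(2N)/m_o$. If $\log R\ge cL$, then $f(q)\ge c\log N$ and this already proves the upper bound. Otherwise $\sigma(A)\le1/4$ and $\sigma(A)^2+w(A)^2\le Cq$. The partition with one piece then has weight at most $1/2$ at time $Cf(q)$.

For the lower bound, take a partition of total weight at most $1/2$ at time $u$. Every piece has weight at least $e^{-um_o}$. If there are at least $N^{\alpha/2}$ pieces, then $u\ge c\log N/m_o$. If not, some piece $B$ has at least $N^{1-\alpha/2}$ points. It then contains at least $N^{\alpha/2}>1$ points at mutual lattice distances at least $R^\alpha$. By \eqref{eqn:sudakov}, $w(B)^2\ge c\min(\log N,q)$. The inequality $(w(B)^2/u)^u\le1/2$ forces $u\ge cf(w(B)^2)\ge c\min(\log N,f(q))$.
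\end{proof}

\begin{example}
Let $A$ be a square of side $n$ or a segment of length $n$, with $n$ large. Corollary \ref{cor:plane} gives
\[
\BE\CT(A)\asymp
\begin{cases}
\log n/\log(2+L),&L\le\log n\log\log n,\\
(\log n)^2/L,&\log n\log\log n\le L\le(\log n)^2,\\
1/\log\big(2L/(\log n)^2\big),&L\ge(\log n)^2.
\end{cases}
\]
The order predicted by independence thus persists far beyond $\kappa^{-1}=|A|$. In the middle range the diameter $\sigma(A)$ tends to zero, and it is the width that determines the cover time. For an $n\times n$ grid of diameter $R$, the scale $(\log n)^2$ is replaced by $\log n\log R$. This quantifies the effect of sparsity anticipated in \cite{BC}.
\end{example}

\begin{example}
Let $L=(\log n)^{3/2}$, and let $A$ consist of two squares of side $n$ that are very far apart. The partition into singletons gives a time of order $\log n/\log\log n$. The partition with one piece gives an arbitrarily large time, since $\sigma(A)\to1$ as the squares move apart. The partition into the two squares gives the true order $\sqrt{\log n}$. So the minimum in \eqref{eqn:content} cannot be restricted to the two extreme partitions.
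\end{example}

We close with what is left open. The constant $c$ in Theorem \ref{thm:main} comes from chaining, and our proof gives no sharp value for the ratio $\BE\CT(A)/\Theta_{1/2}(A)$. Likewise, Theorem \ref{thm:var} bounds the size of the fluctuations but does not describe their law. It would be interesting to find both the leading constant and the possible limit laws for general sets.

\end{document}
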